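# Exact Angular Profile of Fast Flavor Depolarization in a Narrow Band of Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The outcome of fast neutrino flavor conversion is presently obtained from fits to simulations or from approximate closures. We derive it from the nonlinear, inhomogeneous, multi-angle equation, for neutrinos that fill a narrow band of polar angles. The lepton number crossing may have any depth. The complex phase velocities of the unstable waves trace a curve, and the time-averaged polarization is the derivative of the conformal map that removes this curve. It follows that the minority side of a crossing reaches exact flavor equipartition. The majority side acquires a profile with no free parameter, which we give in closed form for step distributions. The outcome is independent of the seed when the box length far exceeds the logarithm of the inverse seed amplitude, and we obtain the full crossover when it does not.

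---

A wire mesh blocks an electric field almost as well as a metal sheet, provided its wires are many and not too thin. In this *Letter* we show that a dense neutrino gas loses its flavor polarization by the same mathematics. Each unstable flavor wave acts as a grounded wire, placed at its complex phase velocity. Directions of flight that lie behind the mesh lose all their polarization, and the others keep a computable part.

Fast conversion occurs when the angular distribution of electron lepton number (ELN) changes sign [1]. For two flavors, its net effect on the distributions is

$$F^{\rm fin}_{\nu_e}=(1-f^{\rm D}_v)\,F^{\rm ini}_{\nu_e}+f^{\rm D}_v\,F^{\rm ini}_{\nu_x},\tag{1}$$

and likewise for antineutrinos. Bhattacharyya and Dasgupta [2] studied the step ELN, $G_v=1$ for $v>0$ and $G_v=A-1$ for $v<0$. From a relaxation picture and a truncated multipole series they proposed

$$f^{\rm D}_{v<0}\approx\tfrac12,\qquad f^{\rm D}_{v>0}\approx\tfrac12-\tfrac A4-\tfrac{3A}8\,v .\tag{2}$$

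Later work extended this estimate [3] and confirmed numerically that the minority side comes close to equipartition [4]. Current prescriptions assume this equipartition and choose a trial profile for the other side [5, 6]. Ergodicity has been postulated as an explanation [7]. The most advanced theory is the quasi-linear one of Fiorillo and Raffelt [8], which agrees well with simulations, but omits wave–wave interactions and must be integrated numerically. The known exact solutions depend on a single coordinate or contain a single wave [9–11]. To our knowledge, $f^{\rm D}_v$ has not been derived without a closure for any multi-angle gas with many unstable waves.

We give such a derivation when the band of occupied angles is narrow. The result is Eq. (9), and its closed form for the step ELN is Eq. (11). Narrowness is a real restriction. For ELNs covering the whole sphere, as in Ref. [2], our formulas are only an extrapolation.

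***Set-up & Notation.—*** We use the azimuth-symmetric two-flavor equation of Ref. [2], with collective potential $\mu_0$. Let the neutrinos occupy $\cos\theta=v_0+\delta\,v$, with $v\in I=[-1,1]$. Replace $z-v_0t$ by $z$ and $\delta\,t$ by $t$, and measure both in units of $1/[\mu_0(1-v_0^2)]$. The unit Bloch vectors then obey, without approximation,

$$(\partial_t+v\partial_z)\mathsf S_v=\int_I dv'\,G_{v'}K(v,v')\,\mathsf S_{v'}\times\mathsf S_v,\qquad K=\frac{1-\cos\theta\cos\theta'}{1-v_0^2}.\tag{3}$$

The small parameter is $\eta=\max|K-1|=(2|v_0|\delta+\delta^2)/(1-v_0^2)$. As $\eta\to0$, streaming and nonlinearity remain equally strong, so this is not a weak-instability limit.

We write $\mathsf a^\parallel=\mathsf a_3$, $\mathsf a^\pm=\mathsf a_1\pm i\mathsf a_2$ and $\hat{\mathsf a}=\mathsf a\cdot\boldsymbol\sigma$. Dot products are bilinear, and $\mathbb H$ is the upper half-plane.

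The ELN is $C^2$ on $I$, vanishes at $\pm1$, and has only simple zeros. We take $A=\int G_v\,dv>0$. The case $A<0$ follows from the symmetry $(G,\mathsf S)\to(-G,-\mathsf S)$ and a flavor rotation.

The box is periodic with length $L$, and $\langle\cdot\rangle$ is the box average. Initially $\mathsf S^\parallel_v>0$ and $\mathsf S_v^+=\epsilon\,\zeta(v,z)$, where the seed $\zeta$ is $C^1$ and $|\zeta|,|\partial_v\zeta|\le1$. The depolarization factor over a time $T$ is

$$f^T_v=\frac12\Big(1-\frac1T\int_0^T dt\,\langle\mathsf S_v^\parallel\rangle\Big).\tag{4}$$

For $K=1$, a linear wave $e^{i(kz-\Omega t)}$ has $k=R(\lambda)$ and $\Omega=k\lambda-A$, where

$$R(\lambda)=\int_I\frac{G_v\,dv}{\lambda-v}.\tag{5}$$

Thus $\lambda$ is a shifted phase velocity. The *modes* of the box are the finite solutions $\lambda_1,\dots,\lambda_N\notin I$ of $R(\lambda_j)=k_j\in(2\pi/L)\mathbb Z$. They are real or come in conjugate pairs $j,\bar\jmath$. Their overlaps with the seed are

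$$c_j=\Big\langle e^{-ik_jz}\int_I \frac{G_v\,\zeta\,dv}{\lambda_j-v}\Big\rangle .$$

Fix $q\ge1$ and put $\rho=L^{-q}$. We impose three conditions, all on the linear problem.

- **(a) No mode is marginal.** The set $(2\pi/L)\mathbb Z$ is at distance at least $\rho$ from the critical values of $R$ and from its boundary values $R(v\pm i0)$, $v\in I$.
- **(b) Every mode is seeded.** That is, $|c_j|\ge\rho$.
- **(c) There is no exact resonance.** The numbers ${\rm Re}\,\Omega_j$ with ${\rm Im}\,\lambda_j\ge0$ are rationally independent. So are the numbers ${\rm Im}\,\Omega_j$ with ${\rm Im}\,\lambda_j>0$.

The Supplemental Material (SM) shows that these conditions hold generically whenever $R$ has at most one finite zero. This includes all ELNs with a single crossing.

***Conserved Spectrum.—*** Set $K=1$, and define $\mathsf M=\int G_v\mathsf S_v\,dv$ and $\mathsf U(\lambda)=\int G_v\mathsf S_v\,dv/(\lambda-v)$. Equation (3) gives

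$$(\partial_t+\lambda\partial_z)\mathsf U=\partial_z\mathsf M+\mathsf M\times\mathsf U.$$

This is the compatibility condition of

$$\partial_z\psi=-\tfrac i2\hat{\mathsf U}\psi,\qquad(\partial_t+\lambda\partial_z)\psi=-\tfrac i2\hat{\mathsf M}\psi .\tag{6}$$

The pair (6) is a continuum version of the Zakharov–Mikhailov construction [12], and $\mathsf U$ is the analogue of the Lax vector of the homogeneous gas [9].

Write the matrix that transports $\psi$ once around the box as $\Delta-i\hat{\mathsf m}$. It evolves by conjugation, so $D(\lambda)=\mathsf m\cdot\mathsf m$ is independent of $z$ and $t$. Without a seed, $D=\sin^2(RL/2)$ has a double zero at each mode. The seed splits it into two simple zeros $b_j^\pm$, as happens in modulational instability [13]. These zeros define a conserved Riemann surface,

$$y^2=B(\lambda)=\prod_{j=1}^N(\lambda-b_j^+)(\lambda-b_j^-).\tag{7}$$

Its first sheet has $y\sim\lambda^N$, with a short cut joining each pair.

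Let $\varphi(v)$ be a smooth real test function supported where $G_v\neq0$. Consider the part of the surface (7) above $\mathbb H$. Let $u$ be the bounded harmonic function there that equals $\pi\varphi$ on the real axis of the first sheet and $-\pi\varphi$ on that of the second.

**Result 1.** *Let $L$ be large, let (a)–(c) hold, and let $\epsilon\in(0,\rho^4]$ lie outside a countable exceptional set. Then*

$$\limsup\Big|\int dv\,\varphi(v)\,(1-2f_v^T)-\lim_{\beta\to\infty}\beta\,u(i\beta)\Big|\le C\,\frac{\epsilon}{\rho}\max|\varphi| ,\tag{8}$$

*with $u(i\beta)$ taken on the first sheet and $C$ depending only on $G$. The limit superior is over $T\to\infty$ with $\eta T\to0$. For $K=1$ it is simply over $T\to\infty$.*

The nonlinear time average has thus become a problem in electrostatics. The proof, in SM Secs. I–IV, shows that the gas stays close to a motion on a torus and that this motion samples the torus uniformly.

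***Depolarization.—*** In a large box, the complex modes in $\mathbb H$ crowd onto the curve

$$\Gamma=\{\lambda\in\mathbb H:\ {\rm Im}\,R(\lambda)=0\},$$

which is bounded because $A\ne0$. Let $\mathcal O$ be the unbounded component of $\mathbb H\setminus\Gamma$. There ${\rm Im}\,R<0$, and $\mathcal O$ is simply connected by the maximum principle. Let $\Phi$ map $\mathcal O$ conformally onto $\mathbb H$, with $\Phi(\lambda)=\lambda+O(1/\lambda)$ at infinity. Call a direction $v$ with $G_v\neq0$ *exposed* if it borders $\mathcal O$, and *screened* otherwise.

**Result 2.** *Fix $G$ and $q$. Take boxes and seeds as in Result 1, with $L\to\infty$ and $L/\ln(1/\epsilon)\to\kappa\in[0,\infty]$. Take the long-time limit of Result 1 first. Then the average of $f^T_v$ over any interval of $v$ converges to that of the following function $f_v^{\rm D}$.*

*If $\kappa=\infty$,*

$$\boxed{\,f^{\rm D}_v=\begin{cases}\tfrac12\,[1-\Phi'(v)],&v\text{ exposed},\\[2pt] \tfrac12,&v\text{ screened}.\end{cases}}\tag{9}$$

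*If $\kappa<\infty$,*

$$f^{\rm D}_v=\frac{\kappa}{2\pi}\int_\Gamma|dR|\,\frac{h(\lambda)\,{\rm Im}\,\lambda}{|\lambda-v|^2},\qquad h(\lambda)+\frac{\kappa}{2\pi}\int_\Gamma|dR(\lambda')|\,\ln\Big|\frac{\lambda-\bar\lambda'}{\lambda-\lambda'}\Big|\,h(\lambda')={\rm Im}\,\lambda,\tag{10}$$

*where $h$ is the unique solution in $L^2(\Gamma,|dR|)$.*

The proof is in SM Sec. V. Equation (9) has four consequences.

1. Every direction with $G_v<0$ is screened, because ${\rm Im}\,R(v+i0)=-\pi G_v$. The minority side therefore reaches exact equipartition. So does any positive lobe enclosed by $\Gamma$.
2. On exposed directions $0<\Phi'\le1$, since $0<{\rm Im}\,\Phi\le{\rm Im}\,\lambda$. The averaged ELN has no crossing.
3. Lepton number is conserved. Representing $-{\rm Im}\,R\circ\Phi^{-1}$ as a Poisson integral and expanding at infinity gives $\int_{\rm exposed}G_v\Phi'(v)\,dv=A$.
4. The profile is continuous at a crossing $v_c$. If $\mathcal O$ has opening angle $\vartheta<\pi$ there, the corner behavior of conformal maps [14] gives $\frac12-f^{\rm D}_v\propto|v-v_c|^{\pi/\vartheta-1}$ to leading order on the exposed side.

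For the step ELN with $0<A<1$, understood as a limit of rounded steps, the map is elementary. The function $-{\rm Im}\,R\circ\Phi^{-1}$ is bounded and harmonic. It equals $\pi$ between $\Phi(0)$ and $\Phi(1)$ and vanishes on the rest of the real axis. Hence

$$R=\ln\frac{\Phi-\Phi(0)}{\Phi-\Phi(1)},\qquad \Phi(1)-\Phi(0)=A .$$

For $0<v<1$ this gives $\Phi-\Phi(0)=AE/(1+E)$, where

$$E=e^{{\rm Re}\,R}=\frac{v^{2-A}}{(1-v)(1+v)^{1-A}}.$$

Differentiating, we obtain the counterpart of Eq. (2):

$$f^{\rm D}_v=\begin{cases}\dfrac12-\dfrac{A\,(2-A+Av)\,v^{1-A}\,(1+v)^{-A}}{2\,\big[v^{2-A}+(1-v)(1+v)^{1-A}\big]^2},&v>0,\\[10pt] \dfrac12,&v<0.\end{cases}\tag{11}$$

For $v>0$ this behaves as $\frac12-Av$ at small $A$. It vanishes as $A\to1$, where the crossing disappears. The final lepton asymmetry is exactly $A$, whereas Eq. (2) gives $7A/8$, a lack of conservation already noted in Ref. [6].

Equation (10) qualifies the seed independence reported in Ref. [2]. The shape of the seed always drops out, but its amplitude survives through $\kappa$. For $\kappa=0$ the time-averaged depolarization vanishes, although the gas is unstable.

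The equation for $h$ has the form of the nonlinear dispersion relation of a soliton gas [15]. In that language $\kappa=\infty$ is a soliton condensate, a state also proposed as the end point of modulational instability [15, 16].

***Summary & Outlook.—*** We have derived the angle-resolved outcome of a fast instability with arbitrarily many interacting waves. Equipartition on the minority side, continuity at the crossing and the profile on the majority side are inputs to existing prescriptions. Here they follow from the equation of motion, and are fixed by the linear dispersion relation alone.

The results concern time averages over $1\ll T\ll1/\eta$, for two flavors with azimuthal symmetry. We make no claim about later times. For wide bands the spectrum is no longer conserved, because of the last term in Eq. (S12). This is the same cross product of the two lowest moments that destroys the Gaudin invariants of single-wave solutions [11]. Simulations of wide ELNs sometimes show a slight overconversion [6], which Eq. (9) excludes, so corrections at $\eta\sim1$ must be expected. Comparing Eq. (9) with the public data of Ref. [6] would measure them.

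---

## Supplemental Material

Sections I–III prove Result 1 for $K=1$, and Sec. IV extends it to the physical kernel. Section V proves Result 2. Section VI shows that (a)–(c) are generic.

Since $|\mathsf S_v|=1$, iteration along characteristics gives a unique global $C^1$ solution of Eq. (3), whose first derivatives grow at most exponentially. The function $G_v\mathsf S_v$, extended by zero, is Lipschitz in $v$. Hence $\mathsf U$ is continuous up to both sides of $I$. In Secs. I and II, all constants depend only on $G$.

### I. Derivation of the Branch Points

At $t=0$, uniformly in $\lambda$, we have $\mathsf U^\parallel=R+O(\epsilon^2)$ and $\mathsf U^\pm=O(\epsilon)$.

Let $k\in(2\pi/L)\mathbb Z$. By (a), $R$ is a proper unbranched covering over the disc $|R-k|<\rho$, so it maps each component of the preimage bijectively. Let $\mathcal D_j$ be the component of $|R-k_j|<\rho/2$ containing $\lambda_j$. There is one further component $\mathcal D_\infty$, with $k=0$, around $\lambda=\infty$.

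*Outside the discs.* The ratio $w=\psi_2/\psi_1$ obeys

$$\partial_zw=i\mathsf U^\parallel w-\tfrac i2\mathsf U^++\tfrac i2\mathsf U^-w^2 .$$

The periodic Green function of $\partial_z-iR$ is $e^{iRz}/(1-e^{iRL})$. Its $L^1$ norm is at most $C/{\rm dist}(R,2\pi\mathbb Z/L)\le 2C/\rho$. Contraction therefore gives a periodic solution $w=O(\epsilon/\rho)$, analytic in $\lambda$ and $\epsilon$. The same argument applies to $\psi_1/\psi_2$.

We obtain Floquet solutions $\psi_\pm$ with multipliers $e^{\mp i\tilde RL/2}$, where $\tilde R=R+O(\epsilon^2/\rho)$. Thus $D=\sin^2(\tilde RL/2)\neq0$. The vector $\mathsf n=\mathsf m/\sin(\tilde RL/2)$ satisfies

$$\mathsf n\cdot\mathsf n=1,\qquad\hat{\mathsf n}\psi_\pm=\pm\psi_\pm,\qquad\mathsf n|_{t=0}=\mathsf e_3+O(\epsilon/\rho).\tag{S1}$$

This holds in particular at $\lambda=v+i0$ for all $v\in I$.

*Inside the discs.* Factor out $e^{-ik_jz\sigma_3/2}$ and expand the transport matrix in its Dyson series. Up to a common sign,

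$$\mathsf m^\parallel=\sin\frac{(R-k_j)L}2+O(\epsilon^2L^2),\qquad\mathsf m^+=\frac{\epsilon L}2\Big[c_j+O\Big(\frac{|R-k_j|+\epsilon}\rho\Big)\Big].$$

The same formula holds for $\mathsf m^-$ with $c_j$ replaced by $\overline{c_{\bar\jmath}}$. We used the Schwarz lemma on $|R-k_j|<\rho$ to bound the variation of the overlap with $\lambda$.

By Rouché's theorem, $D$ has exactly two zeros in each disc, and they satisfy $|R-k_j|\le C\epsilon$. Setting $R-k_j=\epsilon x$ gives

$$\frac{4D}{(\epsilon L)^2}=x^2+c_j\overline{c_{\bar\jmath}}+O(\epsilon/\rho).$$

Here $\epsilon/\rho\le\rho^3$, while $|c_jc_{\bar\jmath}|\ge\rho^2$. So the zeros are simple, and

$$R(b_j^\pm)=k_j\pm i\epsilon\,(c_j\overline{c_{\bar\jmath}})^{1/2}\,[1+O(\rho)].\tag{S2}$$

They depend analytically on $\epsilon\in(0,\rho^4]$.

We have $\mathsf m(\bar\lambda)=\overline{\mathsf m(\lambda)}$, so $D\ge0$ on $\mathbb R\setminus I$ and no simple zero is real. Hence $B>0$ on $\mathbb R$.

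In $\mathcal D_\infty$ both zeros lie at infinity, where $\mathsf m\sim L\langle\mathsf M\rangle/(2\lambda)$. It follows that, at all times, $y\,\mathsf n$ is analytic on $\mathbb C\setminus I$ and behaves as $\lambda^N\mathsf e$ at infinity. Here $\mathsf e=\langle\mathsf M\rangle/|\langle\mathsf M\rangle|=\mathsf e_3+O(\epsilon)$ is conserved.

### II. Reduction to Finitely Many Variables

At $\lambda=v+i0$, the second equation in (6) is unitary transport along the path of a neutrino of velocity $v$. It rotates $\mathsf n$ exactly as it rotates $\mathsf S_v$. By (S1), for all $z$ and $t$,

$$|\mathsf S_v-\mathsf n(v+i0)|\le C\epsilon/\rho .\tag{S3}$$

For the same reason, $\tau_v=\pi^{-1}\ln(|\psi_-|/|\psi_+|)$ depends only on $z-vt$. The Floquet multipliers give

$$\tau_v=\tilde G_v\cdot(z-vt)+p_v(z-vt),\qquad\tilde G_v=-\pi^{-1}{\rm Im}\,\tilde R(v+i0)=G_v+O(\epsilon^2/\rho),\tag{S4}$$

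where $p_v$ is an $L$-periodic function, jointly continuous in $v$ and its argument.

Let $\Psi=(\psi_+,\psi_-)$, normalized to $\det\Psi=1$. For $v\in I$ define a positive matrix $Q$ by

$$\Psi^\dagger Q\,\Psi=e^{-\pi\tau_v\sigma_3}.$$

It has unit determinant, and $Q\hat{\mathsf n}$ is Hermitian. It is unchanged if $\psi_\pm$ are rescaled by reciprocal factors. Choosing $|\psi_+|=|\psi_-|$ at a given point shows that $Q=(\Psi\Psi^\dagger)^{-1}$ there. The two columns start orthogonal up to $O(\epsilon/\rho)$, and unitary transport preserves this. So $Q=1+O(\epsilon/\rho)$ at all times.

We use the small-norm Riemann–Hilbert theorem [17]. If $\|Q-1\|_\infty$ is small, there is a unique matrix $\chi(\lambda)$, analytic off $I$, with $\chi(\infty)=1$ and $L^2$ boundary values obeying $\chi_+=\chi_-Q$. It depends smoothly on $Q$, and $\|\chi_\pm-1\|_{L^2}\le C\|Q-1\|_{L^2}$.

In our case $\det\chi=1$. Uniqueness gives $\chi(\bar\lambda)^\dagger=\chi(\lambda)^{-1}$, so $Q=\chi_+^\dagger\chi_+$.

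Define $\hat{\mathsf P}=y\,\chi\hat{\mathsf n}\chi^{-1}$. It obeys $\hat{\mathsf P}(\bar\lambda)=\hat{\mathsf P}(\lambda)^\dagger$. Its boundary value on $I$ is Hermitian because $Q\hat{\mathsf n}$ is, so it has no jump. By Liouville's theorem, $\mathsf P$ is a real polynomial vector:

$$\mathsf P=\mathsf e\,\lambda^N+\dots,\qquad\mathsf P\cdot\mathsf P=B.\tag{S5}$$

Put $\mathsf s_v=\mathsf P(v)/y(v)$. Equation (S3) and the $L^2$ bound give, for all $z$ and $t$,

$$\int_I dv\,|\mathsf S_v-\mathsf s_v|\le C\epsilon/\rho.\tag{S6}$$

To find the motion of $\mathsf P$, let $d$ be the differential in $(z,t)$ and set $\mathcal A=d(\chi\Psi)(\chi\Psi)^{-1}$. By Eq. (6), $\mathcal A$ is analytic off $I$ and vanishes at infinity. It also obeys $\mathcal A(\bar\lambda)=-\mathcal A(\lambda)^\dagger$. Differentiating $(\chi_+\Psi)^\dagger(\chi_+\Psi)=e^{-\pi\tau_v\sigma_3}$ gives its jump,

$$\mathcal A_++\mathcal A_+^\dagger=-\pi\,d\tau_v\,\hat{\mathsf s}_v.$$

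Therefore $\mathcal A=-\frac i2\int dv\,d\tau_v\,\hat{\mathsf s}_v/(\lambda-v)$. Since $d\hat{\mathsf P}=[\mathcal A,\hat{\mathsf P}]$,

$$d\mathsf P=\int_I dv\;d\tau_v\,X_v\mathsf P,\qquad X_v\mathsf P(\lambda)=\frac{\mathsf s_v\times\mathsf P(\lambda)}{\lambda-v}.\tag{S7}$$

### III. Derivation of the Time Average

#### A. The torus

The flows $X_v$ form a classical Jacobi–Mumford system [18]. We verify the facts that we need. The flows commute, by the Jacobi identity and

$$X_v\mathsf s_{v'}=X_{v'}\mathsf s_v=\frac{\mathsf s_v\times\mathsf s_{v'}}{v'-v}.$$

Moreover,

$$X_v=\sum_{a=0}^{N-1}\frac{v^a}{y(v)}\,Y_a,\qquad Y_a\mathsf P=-[\lambda^{-a-1}\mathsf P]_{\rm pol}\times\mathsf P,$$

where "pol" denotes the polynomial part.

The vector $\mathsf P$ vanishes nowhere in $\mathbb C$, since $B$ has simple zeros. No nonzero polynomial vector of lower degree can then be parallel to it. So the $N$ fields $Y_a$ are everywhere independent.

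Choose axes with $\mathsf e$ as the third. Then $\mathsf P_3$ has degree $N$ and is coprime to a generic real combination of $\mathsf P_1$ and $\mathsf P_2$. By Bézout's identity, the $2N$ constraints (S5) on the $3N$ coefficients are independent. They define a compact $N$-dimensional manifold with $N$ independent commuting fields. Each component is therefore a torus, on which the flows are translations.

The field $Y_{N-1}$ rotates about $\mathsf e$ and leaves $\mathsf s_v\cdot\mathsf e$ unchanged, so we divide it out. The Fourier modes of the quotient torus are $e^{i\theta(r)}$. Here $r$ runs over a lattice of real polynomials of degree at most $N-2$, and $X_v\theta(r)=r(v)/y(v)$.

By (S4), (S7) and the Riemann–Lebesgue lemma, as $t\to\infty$,

$$\theta(r)=\theta_0(r,z)-\omega(r)\,t+o(1),\qquad\omega(r)=\int_I dv\,v\,\tilde G_v\,\frac{r(v)}{y(v)}.\tag{S8}$$

Suppose $\omega(r)\ne0$ for every nonzero $r$ in the lattice. Then, by the Kronecker–Weyl theorem, time averages converge to the uniform torus average $\mathbb E$, uniformly in the starting point.

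#### B. Absence of resonances

We use two classical facts about a compact Riemann surface [18]. Integration of holomorphic differentials embeds its homology as a discrete lattice. A holomorphic differential is uniquely determined by the imaginary parts of its periods, which may be prescribed freely. On the surface (7), the holomorphic differentials are $r\,d\lambda/y$ with $\deg r\le N-2$.

Let $\mu_l$ be the $N-1$ zeros of $\mathsf P^+$. The points $(\mu_l,\mathsf P_3(\mu_l))$ lie on the surface. Equation (S7) and Lagrange interpolation give

$$\sum_l\frac{r(\mu_l)\,X_v\mu_l}{\mathsf P_3(\mu_l)}=-\frac i{y(v)}\sum_l\frac{r(\mu_l)\,\mathsf P^+(v)}{\partial_\lambda\mathsf P^{+}(\mu_l)\,(v-\mu_l)}=-i\,\frac{r(v)}{y(v)} .$$

The integrated identity extends by continuity to zeros that collide or reach infinity.

A closed loop on the quotient torus thus yields a cycle $\gamma$, and $\theta(r)$ changes around the loop by $i\oint_\gamma r\,d\lambda/y$. The cycles for which this is real for all real $r$ form a lattice of rank at most $N-1$. It contains the torus loops, which have rank $N-1$ and hence finite index. It also contains $\gamma-\bar\gamma$ for every cycle $\gamma$. So every lattice polynomial has a nonzero integer multiple satisfying

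$${\rm Im}\oint_\gamma\frac{r\,d\lambda}y\in2\pi\mathbb Z\qquad\text{for all }\gamma.\tag{S9}$$

Fix the integers in (S9), not all zero, and vary $\epsilon$ at fixed $L$ and $\zeta$. Then $r$ and $\omega(r)$ are real-analytic on $(0,\rho^4]$. There are countably many choices of integers. It therefore suffices to show that $\omega$ does not vanish identically, which we do by letting $\epsilon\to0$.

Write

$$\frac{r(\lambda)}{\prod_j(\lambda-\lambda_j)}=\sum_j\frac{\alpha_j}{\lambda-\lambda_j},\qquad \alpha_{\bar\jmath}=\overline{\alpha_j},\qquad|\alpha|=\max_j|\alpha_j|.$$

A fixed small circle around $\lambda_j$ has period $2\pi i\alpha_j+O(\epsilon|\alpha|)$. By (S2), a cycle through the cuts $\bar\jmath$ and $j$ has period $2(\alpha_j-\overline{\alpha_j})\ln\epsilon+O(|\alpha|)$. Hence, for fixed integers $n_j$ and $n'_j$,

$${\rm Re}\,\alpha_j=n_j+O(\epsilon|\alpha|),\qquad\ln\epsilon\;{\rm Im}\,\alpha_j=\tfrac\pi2n_j'+O(|\alpha|).$$

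These integers are not all zero, since otherwise $r=0$ for small $\epsilon$. Using $\int vG_v\,dv/(\lambda_j-v)=\Omega_j$, we also have

$$\omega=-\sum_j\alpha_j\Omega_j+O(\epsilon|\alpha|).$$

There are two cases.

- If some $n_j\ne0$, then $\omega\to-\sum_jn_j\,{\rm Re}\,\Omega_j$, where $n_{\bar\jmath}=n_j$.
- If all $n_j=0$, then $\omega\ln\epsilon\to\pi\sum_{{\rm Im}\lambda_j>0}n_j'\,{\rm Im}\,\Omega_j$.

In either case the limit is nonzero by (c). So resonances occur for only countably many $\epsilon$.

#### C. The torus average

At a point $(\lambda,y)$ of the surface, $\hat{\mathsf P}(\lambda)-y$ has rank one. Let $\psi$ span its kernel, and let $\boldsymbol\xi=\psi^\dagger\boldsymbol\sigma\psi/|\psi|^2$. For $\lambda\in\mathbb H$ define

$$u(\lambda,y)=\int dv\,\varphi(v)\,\frac{{\rm Im}\,\lambda}{|\lambda-v|^2}\;\mathbb E\big[\mathsf s_v\cdot\boldsymbol\xi(\lambda,y)\big].\tag{S10}$$

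This function is continuous and bounded. As $\lambda\to v$, we have $\boldsymbol\xi\to\pm\mathsf s_v$ on the two sheets. So its boundary values are $\pm\pi\varphi$.

To show that it is harmonic, choose $\psi$ nonzero and holomorphic near a given point of the surface. This can be done separately on finitely many pieces of the torus. Let $\mathsf P$ flow under $\int\varphi X_v\,dv$ for a parameter time $s$, and transport $\psi$ by

$$\partial_s\psi=-\frac i2\int dv\,\frac{\varphi(v)\,\hat{\mathsf s}_v}{\lambda-v}\,\psi .$$

Then $\psi(s)$ remains a holomorphic eigenvector. Since the flow preserves $\mathbb E$,

$$\mathbb E\ln|\psi(s)|^2=\mathbb E\ln|\psi(0)|^2-s\,u .$$

The left side is subharmonic for every $s$. Dividing by $|s|$ and letting $s\to\pm\infty$ shows that both $-u$ and $u$ are subharmonic. So (S10) is harmonic. By uniqueness it is the function $u$ of Result 1, whichever torus component is used.

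Finally, $\boldsymbol\xi\to\mathsf e$ at infinity on the first sheet. Therefore

$$\lim_{\beta\to\infty}\beta\,u(i\beta)=\int dv\,\varphi(v)\,\mathbb E[\mathsf s_v\cdot\mathsf e].\tag{S11}$$

Together with (S6) and (S8), this proves Result 1 for $K=1$.

### IV. Restoring the Physical Kernel

Here $L$, $\zeta$ and $\epsilon$ are fixed, and the $O(\cdot)$ constants may depend on them. Define

$$\mathsf H(\lambda)=\int dv\,K(\lambda,v)\,G_v\mathsf S_v,\qquad\mathsf U_K(\lambda)=\int dv\,\frac{K(\lambda,v)\,G_v\mathsf S_v}{\lambda-v}.$$

The vector $\mathsf H$ is affine in $\lambda$, with slope $\mathsf H'=O(\eta)$. Inserting $\mathsf H(v)=\mathsf H(\lambda)-(\lambda-v)\mathsf H'$ in Eq. (3) gives the exact identity

$$(\partial_t+\lambda\partial_z)\mathsf U_K=\partial_z\mathsf H+\mathsf H\times\mathsf U_K+\mathsf H\times\mathsf H'.\tag{S12}$$

Take $\lambda=v+i0$. Let $g\in SU(2)$ solve $(\partial_t+v\partial_z)g=-\frac i2\hat{\mathsf H}g$, with $g=1$ at $t=0$. It is periodic in $z$. By (S12), the gauge-transformed potential $g^{-1}\hat{\mathsf U}_Kg-2ig^{-1}\partial_zg$ changes along characteristics at a rate $O(\eta)$.

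Also, $\mathsf U_K-\mathsf U=O(\eta)(1+|\mathsf U|)$. The Cauchy integral of a bounded function grows at most logarithmically with its Lipschitz constant, so $|\mathsf U|=O(1+t)$.

Consider now the first equation of (6) at time $t_0$ and $\lambda=v+i0$. We have shown that it is unitarily gauge equivalent to the initial one translated by $vt_0$. The error in the potential is $O(\eta(1+t_0))$, uniformly in $v$ and $z$.

Let $t_0\to\infty$ with $\eta t_0\to0$. Then $D$ tends to its initial value on both sides of $I$, and hence everywhere by the maximum principle. So $B$ tends to its initial value. The vector $\mathsf e$ is still conserved, because $K$ is symmetric. The bound (S3), the bound on $Q-1$, and the increments of $\tau_v$ over bounded ranges of $z$ all hold as in Sec. II, up to $o(1)$.

Restart the $K=1$ equation from the true state at $t_0$ and run it for a fixed time $T_1$. By Gronwall's inequality it differs from the true solution by $O(\eta e^{CT_1})$. Section II applies to the restarted solution, since it used only the properties just listed. By compactness and (S8), its polynomial $\mathsf P$ follows an orbit of the linear flow of Sec. III, up to rotations about $\mathsf e$ and an error $o(1)$.

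The average over this interval therefore obeys (8), up to a term that vanishes as $T_1\to\infty$ uniformly in the starting point. Divide $[0,T]$ into intervals of length $T_1$. Let $T\to\infty$ with $\eta T\to0$, and then let $T_1\to\infty$. This completes the proof of Result 1.

### V. Derivation of the Large-Box Limit

The argument adapts the homogenization of a perforated screen [19] to branch points. Write

$$\mathcal P\varphi(\lambda)=\int dv\,\varphi(v)\,\frac{{\rm Im}\,\lambda}{|\lambda-v|^2}.$$

*Compactness.* By uniqueness, $u$ changes sign between the sheets. So $|u|$ is single-valued and subharmonic on $\mathbb H$, and $|u|\le\mathcal P|\varphi|$. The identity $\nabla^2u^2=2|\nabla u|^2$ then bounds $\int|\nabla u|^2$ on compact subsets of $\mathbb H$, uniformly in $L$.

Restrict $u$ to the first sheet. By (S2), the cuts lie where $|{\rm Im}\,R|\le C\epsilon$. A subsequence therefore converges on $\mathbb H\setminus\Gamma$ to a harmonic function $u_\infty$. Its boundary values are $\pi\varphi$. This follows by reflection of $u-\mathcal P\varphi$ near the support of $\varphi$, and from $|u|\le\mathcal P|\varphi|$ elsewhere.

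Modes with large $|\lambda_j|$ are real, and their cuts have height $O(\epsilon L^2)\to0$. So all cuts lie below a fixed line ${\rm Im}\,\lambda=Y$, and

$$\lim_{\beta\to\infty}\beta\,u(i\beta)=\frac1\pi\int dx\,u(x+iY).$$

By dominated convergence, this tends to the same quantity for $u_\infty$. It remains to find the condition that $u_\infty$ obeys on $\Gamma$.

*One pair of branch points.* Near a point of $\Gamma$ with $R'\ne0$, use $k=R(\lambda)$ as coordinate, so that $\Gamma$ is the real axis. Cover a piece of it by squares of side $2\pi/L$ centered at the $k_j$. Let $E_j=\int|\nabla u|^2$ over square $j$, so that $\sum_jE_j\le C$.

With $k_j^\pm=R(b_j^\pm)$, put

$$k=\frac{k_j^++k_j^-}2+\frac{d_j}2\Big(w+\frac1w\Big),\qquad d_j=\frac{k_j^+-k_j^-}2 .$$

The two sheets become an annulus in $w$. There $u$ is harmonic and odd under $w\to1/w$. Its mean over a circle is therefore exactly $a_j\ln|w|$ for some $a_j$, and its outward flux is $2\pi a_j$.

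Let $\bar u_j$ be the mean over $|w|=1/(L|d_j|)$, an ellipse of size $1/L$ inside the square. Then

$$\bar u_j=a_j\ell_j,\qquad E_j\ge2\pi a_j^2\ell_j,\qquad\ell_j=\ln\frac1{L|d_j|}=\ln\frac1\epsilon+O(\ln L).\tag{S13}$$

Inside $|w|<2$, replace $u$ by a Sobolev extension from $2<|w|<4$. This removes the cut and costs energy at most $CE_j$. The modified functions are bounded in $H^1$, so their traces on $\Gamma$ converge in $L^2$ to that of $u_\infty$.

The Poincaré and trace inequalities in square $j$ give $\int dk\,|u-\bar u_j|^2\le CE_j/L$ along its real segment. So the step function with values $\bar u_j$ also converges in $L^2$ to $u_\infty|_\Gamma$.

*The case $\kappa=\infty$.* Equation (S13) gives

$$\frac1L\sum_j\bar u_j^2\le \frac{C\ln(1/\epsilon)}{L}\to0 .$$

Hence $u_\infty=0$ on $\Gamma$. The isolated critical points of $R$ do not matter, since $u_\infty$ is bounded. Solving the Dirichlet problem in $\mathcal O$ gives

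$$u_\infty(\lambda)=\int_{\rm exposed}dv\,\varphi(v)\,\frac{\Phi'(v)\,{\rm Im}\,\Phi(\lambda)}{|\Phi(\lambda)-\Phi(v)|^2}.$$

So $\beta u_\infty(i\beta)\to\int_{\rm exposed}\varphi\,\Phi'\,dv$. With (8), this proves Eq. (9).

*The case $\kappa<\infty$.* Now $\ell_j/\ln(1/\epsilon)\to1$ uniformly. Take a smooth local test function $\phi$. Make it constant on each region $|w|\le2$, which changes it by $o(1)$ in $H^1$. Green's formula and (S13) give

$$\int\nabla u\cdot\nabla\phi=-2\pi\sum_ja_j\phi(k_j)\;\longrightarrow\;-\kappa\int_\Gamma dk\,u_\infty\phi .$$

Thus $\nabla^2u_\infty=\kappa u_\infty\,\mu$, where $\mu$ is the measure $|dR|$ on $\Gamma$.

Let $\mathcal G$ be the integral operator with kernel $\frac1{2\pi}\ln|(\lambda-\bar\lambda')/(\lambda-\lambda')|$ and measure $\mu$. Since $\nabla^2|{\rm Im}\,R|=2\mu$, the Riesz decomposition gives

$$2\,\mathcal G1=\mathcal P|G|-|{\rm Im}\,R| .$$

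This function is bounded and vanishes on $\mathbb R$. It follows that $\int{\rm Im}\,\lambda\,d\mu<\infty$ and, by Schur's test, that $\mathcal G$ is bounded on $L^2(\mu)$. Being a Green operator it is positive, so $1+\kappa\mathcal G$ is invertible.

The function $u_\infty+\kappa\mathcal Gu_\infty$ is bounded and harmonic, with boundary values $\pi\varphi$. It therefore equals $\mathcal P\varphi$. On $\Gamma$, both $u_\infty$ and $\mathcal P\varphi$ are $O({\rm Im}\,\lambda)$, so they lie in $L^2(\mu)$. With $h=(1+\kappa\mathcal G)^{-1}{\rm Im}\,\lambda$, the symmetry of $\mathcal G$ gives

$$\lim_{\beta\to\infty}\beta u_\infty(i\beta)=\int\varphi\,dv-\frac\kappa\pi\int u_\infty\,{\rm Im}\,\lambda\,d\mu=\int\varphi\,dv-\frac\kappa\pi\int h\,\mathcal P\varphi\,d\mu .$$

With (8), this proves Eq. (10).

In both cases the limit is unique, so the whole sequence converges. Since $0\le f_v^T\le1$, convergence against our test functions extends to averages over intervals. This proves Result 2.

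*Rounded steps.* Round the step ELN near $0$ and $\pm1$, keeping it uniformly bounded with a single crossing at $0$. By the maximum principle, $\mathcal O=\{{\rm Im}\,R<0\}$, and $|u_\infty|\le C|{\rm Im}\,R|$ there with $C$ independent of the rounding. As the rounding is removed, $R$ converges locally uniformly. Any limit of the Dirichlet solutions therefore vanishes on the limiting curve and solves the problem for the step. This justifies Eq. (11).

### VI. Role of the Box and the Initial Seed

We take $q=3$. The exponents have not been optimized.

*Condition (a).* At a crossing ${\rm Im}\,R'=-\pi G'\neq0$, and $|R'|\to\infty$ at $\pm1$. So only finitely many critical values lie near the real axis. A boundary value within $\rho$ of the real axis lies within $O(\rho\ln\rho^{-1})$ of the value of $R$ at a zero of $G$.

For large $L$, condition (a) thus holds if a finite list of real wavenumbers stays at distance $L^{-2}$ from $(2\pi/L)\mathbb Z$. For generic $G$ none of these wavenumbers is zero. Only a fraction $O(1/L)$ of box lengths is then excluded. The number of solutions of $R=k$ is constant between successive wavenumbers of the list, so $N=O(L)$.

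*Condition (b).* Take the random seed

$$\zeta=\frac1{2n}\sum_k(x_k+x_k'v)\,e^{ikz},$$

summed over the $n=O(L)$ box wavenumbers with $|k|\le\sup|R|$. Let $x_k$ and $x_k'$ be independent and uniform in the unit disc. Then $c_j=(x_{k_j}k_j+x'_{k_j}\Omega_j)/(2n)$. Either $|k_j|\ge2\pi/L$ or $\Omega_j=-A$. So $|c_j|<L^{-3}$ has probability $O(L^{-2})$, and (b) holds with probability $1-O(1/L)$.

*Condition (c).* Under a change of ELN at fixed $L$,

$$\delta\Omega_j=-\int dv\,\delta G_v\Big[1+\frac{k_j}{R'(\lambda_j)(\lambda_j-v)}\Big].$$

The bracketed functions are linearly independent if at most one mode has $k_j=0$. Each rational relation then holds only on a nowhere dense set of ELNs. By Baire's theorem, a generic $G$ satisfies (c) at every rational $L$ with no marginal mode. The $\Omega_j$ are analytic in $L$ between marginal lengths, so (c) fails for only countably many $L$.

Finally, for a single crossing at $v_c$,

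$$(\lambda-v_c)R(\lambda)=A+\int dv\,\frac{(v-v_c)G_v}{\lambda-v}.$$

The density $(v-v_c)G_v$ has one sign. So the right side is nonreal off the real axis, and strictly monotone along $\mathbb R\setminus I$ continued through infinity. Hence $R$ has at most one finite zero, as required.

---

## References

[1] R. F. Sawyer, Phys. Rev. D **72**, 045003 (2005); T. Morinaga, Phys. Rev. D **105**, L101301 (2022); B. Dasgupta, Phys. Rev. Lett. **128**, 081102 (2022).

[2] S. Bhattacharyya and B. Dasgupta, Phys. Rev. Lett. **126**, 061302 (2021), arXiv:2009.03337.

[3] S. Bhattacharyya and B. Dasgupta, arXiv:2205.05129.

[4] M.-R. Wu, M. George, C.-Y. Lin and Z. Xiong, Phys. Rev. D **104**, 103003 (2021).

[5] M. Zaizen and H. Nagakura, Phys. Rev. D **107**, 103022 (2023).

[6] Z. Xiong, M.-R. Wu, S. Abbar, S. Bhattacharyya, M. George and C.-Y. Lin, Phys. Rev. D **108**, 063003 (2023). For another empirical prescription see M. Goimil-García and I. Tamborra, Phys. Rev. D **112**, 103011 (2025).

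[7] L. Johns, arXiv:2402.08896.

[8] D. F. G. Fiorillo and G. G. Raffelt, arXiv:2603.28854; Phys. Rev. Lett. **133**, 221004 (2024).

[9] Y. Pehlivan, A. B. Balantekin, T. Kajino and T. Yoshida, Phys. Rev. D **84**, 065008 (2011); D. F. G. Fiorillo and G. G. Raffelt, Phys. Rev. D **107**, 043024 and 123024 (2023).

[10] J. Liu, L. Johns, H. Nagakura, M. Zaizen and S. Yamada, arXiv:2509.26418.

[11] D. F. G. Fiorillo and G. G. Raffelt, arXiv:2601.15372 and arXiv:2601.18880.

[12] V. E. Zakharov and A. V. Mikhailov, Sov. Phys. JETP **47**, 1017 (1978).

[13] P. G. Grinevich and P. M. Santini, arXiv:1707.05659 and arXiv:1810.09247.

[14] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992), Ch. 3.

[15] G. El and A. Tovbis, Phys. Rev. E **101**, 052207 (2020), arXiv:1910.05732.

[16] A. Gelash, D. Agafontsev, V. Zakharov, G. El, S. Randoux and P. Suret, Phys. Rev. Lett. **123**, 234102 (2019).

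[17] P. Deift, *Orthogonal Polynomials and Random Matrices: A Riemann–Hilbert Approach* (AMS, 2000), Ch. 7.

[18] D. Mumford, *Tata Lectures on Theta I, II* (Birkhäuser, 1983, 1984), Chs. II and IIIa.

[19] D. Cioranescu and F. Murat, "A strange term coming from nowhere," in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997); S. J. Chapman, D. P. Hewett and L. N. Trefethen, SIAM Rev. **57**, 398 (2015).
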